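\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kbar}{\bar K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Toric regulators and $p$-adic $L$-values]{Toric regulators and $p$-adic $L$-values of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
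\maketitle

\section*{Introduction}

Dirichlet wrote $L(1,\psi)$, for an even character $\psi\neq1$, as a combination of real logarithms of cyclotomic units. Leopoldt found that the $p$-adic logarithms of the same units give $L_p(1,\psi)$. In both formulas the $L$-value is the logarithm of something multiplicative. For an elliptic curve $E$ over $\Q$ the units are replaced by elements of $K_2(E)$, and Dirichlet's formula by Beilinson's formula for $L'(E,0)$~\cite{Bei}. The counterpart of Leopoldt's formula is a case of Perrin-Riou's conjecture~\cite{PR}. Its regulator takes values in a vector space, and in general nothing multiplicative remains.

Besser and Raskind~\cite{BR} observed that the multiplicative object returns when the reduction is totally degenerate. The $p$-adic regulator is then the logarithm of a \emph{toric regulator}. They asked for special values of $L$-functions that can be exponentiated in the same way. Their models were the refined conjectures of Mazur--Tate and Gross, and the formula of Bertolini and Darmon for Heegner points~\cite{BD98}. In higher $K$-theory they could point only to the function field formulas of P\'al~\cite{Pal2} and Kondo--Yasuda~\cite{KY}.

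In this paper we answer their question for $K_2$ of elliptic curves over $\Q$, at every prime of split multiplicative reduction. Let $p$ be such a prime, so that $E=\Gm/q^{\Z}$ over $\Qp$. Write the N\'eron differential as $\omega_E=\Omega_p\,du/u$. The toric regulator is a homomorphism $R\colon K_2(E_{\Qp})\to\Qp^\times$. Let $r^-$ be Beilinson's real regulator and let
\[
 L_p(E,0)=\int_{\Zp^\times}x^{-1}\,d\mu^-(x),
\]
where $\mu^-$ is the odd measure of Mazur, Tate and Teitelbaum~\cite{MTT}. Normalizations are given in Section~\ref{sec:L}.

\begin{thmA}
For every elliptic curve $E/\Q$ there is an element $z\in K_2(E)\otimes\Q$ with $r^-(z)=\kappa L'(E,0)$ such that, at every prime $p$ of split multiplicative reduction, $R(z)$ has valuation zero and
\[
 \Bigl(1-\frac1p\Bigr)\log R(z)=\pm\,\Omega_p\,L_p(E,0).
\]
Here $\kappa\in\Q^\times$ is an absolute constant.
\end{thmA}

Theorem~\ref{twisted} gives the same formula for twists by Dirichlet characters of conductor prime to $p$. Since $R$ is an explicit infinite product, we also obtain a closed form for $L_p(E,0)$, a value outside the range of interpolation. Put $\nu=\ord/\ord(q)$, let $\log_q$ be the branch of the logarithm with $\log_qq=0$, and let $\bar B_k$ be the periodic Bernoulli functions. Define a function on $E(\bar\Q_p)$ by
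\begin{equation}\label{J}
\begin{split}
 J(u)={}&\tfrac12\bar B_2(\nu(u))\log_qu\\
 &+\sum_{\substack{w\in uq^{\Z}\\ \nu(w)>0}}\nu(w)\log(1-w)
 -\sum_{\substack{w\in u^{-1}q^{\Z}\\ \nu(w)>0}}\nu(w)\log(1-w).
\end{split}
\end{equation}

\begin{thmB}
There is a divisor $\mathfrak d$ on $E$ with rational coefficients, on which Bloch's elliptic dilogarithm is a non-zero rational multiple of $\pi L'(E,0)$, such that
\[
 \Bigl(1-\frac1p\Bigr)J(\mathfrak d)=\pm\,\Omega_p\,L_p(E,0)
\]
at every prime $p$ of split multiplicative reduction.
\end{thmB}

The archimedean half of this statement is due to Bloch and Beilinson; see~\cite{Blo,GL}. What is added is that the same divisor computes the $p$-adic values.

Besser and Raskind also expect the valuation of the toric regulator to carry information about $L$-functions. The valuation of $R(z)$ is zero, but $z$ has a companion. The norm from the cyclotomic tower of Kato's Euler system vanishes, so the system has a derivative $z'\in H^1(\Q,V_pE(1))$.

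\begin{thmC}
The toric regulator of $z'$, completed at $p$, is $p^{\log R(z)}$. In particular its valuation is $\pm(1-1/p)^{-1}\Omega_pL_p(E,0)$.
\end{thmC}

Formulas for $L_p(E,0)$ as a $p$-adic regulator were proved by Coleman and de Shalit~\cite{CdS} for curves with complex multiplication, and by Brunault~\cite{Bru} and Bertolini--Darmon~\cite{BD14} for modular curves. The method of~\cite{BD14} assumes that $p$ is prime to the level. The method of~\cite{Bru} descends Kato's Euler system~\cite{Kat} from the cyclotomic tower, and so it sees $z$ only after multiplication by the inverse Euler factor of $L(E,s)$ at $p$, evaluated at $s=0$. That factor vanishes exactly when the reduction is split multiplicative.

Our main step is to recover $z$ in spite of this zero. The toric regulators of Kato's elements form a norm compatible sequence of local units, and so have a Coleman power series. We prove that its constant term is the toric regulator of the element of level prime to $p$ (Theorem~\ref{constant}). The norm relation at $p$ does not determine this constant term; we use the norm relations at auxiliary primes. The argument is in the spirit of Rubin's proof of the congruence relation for Euler systems~\cite[\S4.8]{Rub}. A similar factor is removed along Hida towers by Fukaya--Kato~\cite{FK} and Sharifi~\cite{Sha}, for another purpose. Theorem C is the analogue of Solomon's theorem on cyclotomic $p$-units~\cite{Sol}.

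The scope of these results is limited. The deep input is Kato's explicit reciprocity law, which we quote. We do not prove that $L_p(E,0)\ne0$; by Theorem A this says that $R(z)$ is not torsion. We also leave the question of Besser and Raskind open for other motivic cohomology groups, including $K_1$ of a product of curves.

Throughout, $\pm$ in front of a formula is a sign that depends only on conventions and on the parity of the characters involved. We write $\log$ for the branch with $\log p=0$, and $A^{(l)}$ for the $l$-completion of an abelian group $A$.

\section{The toric regulator of a Tate curve}\label{sec:tate}

Let $K$ be a finite extension of $\Qp$ and let $E=\Gm/q^\Z$ be a Tate curve over $K$. By $K_2(E)$ we mean $H^2_{\mathcal M}(E,\Z(2))$. This is the subgroup of $K_2(K(E))$ on which all the tame symbols
\[
 t_x(f,g)=(-1)^{\ord_xf\,\ord_xg}\bigl(f^{\ord_xg}/g^{\ord_xf}\bigr)(x)
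\]
are trivial. For each prime $l$ there are an \'etale regulator
\[
 \reg_l\colon K_2(E)\to H^1(K,T_lE(1))
\]
and an exact sequence
\[
 0\to\Z_l(1)\to T_lE\xrightarrow{\ \varpi\ }\Z_l\to0 .
\]
The map $\varpi$ is unique up to sign. The toric regulator completed at $l$ is
\[
 \varpi\circ\reg_l\colon K_2(E)\to H^1(K,\Z_l(1))=K^{\times(l)} .
\]

We recall P\'al's symbol~\cite{Pal}. For $s\in\Q$ let $A_s$ be the affinoid circle $\nu(u)=s$. If $f,g$ are rational functions of $u$ that are invertible on $A_s$, put
\[
 t_s(f,g)=\prod_{\nu(x)>s}t_x(f,g),
\]
the product being over geometric points, including $x=0$. This extends by continuity to a bimultiplicative pairing on $\mathcal O(A_s)^\times$ with values in $K^\times$. For $\xi=\sum_i\{f_i,g_i\}\in K_2(E)$, choose $s\notin\Z$ such that all $f_i,g_i$ are invertible on $A_s$, and put
\[
 R(\xi)=\prod_it_s(f_i,g_i)\in K^\times .
\]

For $l\ne p$ the following comparison is a case of a theorem in~\cite[\S3]{BR}, where the case $l=p$ is conjectured. We need $l=p$. The proof follows Asakura~\cite{Asa}.

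\begin{proposition}\label{pal}
With a suitable choice of the sign of $\varpi$, the image of $R(\xi)$ in $K^{\times(l)}$ is $\varpi\reg_l(\xi)$ for every prime $l$. In particular $R(\xi)$ depends neither on $s$ nor on the chosen symbols.
\end{proposition}

\begin{proof}
Fix $n\ge1$ and let $B=\mathcal O(A_s)$. For all large finite extensions $L/K$ the ring $B\otimes L$ is isomorphic to $L\langle w,w^{-1}\rangle$, which is principal. Hence $H^1(\Spec B_{\Kbar},\mu_n)=B_{\Kbar}^\times/n$. The residue of $d\log$ gives a Galois equivariant map
\[
 \deg\colon H^1(\Spec B_{\Kbar},\mu_n)\to\Z/n .
\]
Let $H^2_0\subset H^2(\Spec B,\mu_n^{\otimes2})$ be the subgroup of classes that vanish over $\Kbar$. The Hochschild--Serre spectral sequence, followed by $\deg$, gives a map
\[
 \rho\colon H^2_0\to H^1(K,\mu_n)=K^\times/n .
\]

Tate's coordinates define a morphism $\Spec B\to E$. The composite
\[
 E[n]=H^1(E_{\Kbar},\mu_n)\to\Z/n
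\]
is $\pm\varpi$. Indeed, if $a^n=q^k$, then a function with divisor $n(a)-n(1)$ is $u^{-k}\theta(u/a)^n/\theta(u)^n$, where $\theta(u)=\prod_{j\ge0}(1-q^ju)\prod_{j\ge1}(1-q^j/u)$. Its degree is $-k$ modulo $n$. By functoriality,
\[
 \varpi\reg(\xi)=\pm\rho\Bigl(\sum_i(f_i)\cup(g_i)\Bigr)\quad\text{in }K^\times/n,
\]
where $(f)$ denotes the Kummer class of $f$.

Elements of $B$ close enough to $1$ are $n$-th powers, whether or not $p$ divides $n$. We may therefore replace $f_i,g_i$ by nearby Laurent polynomials without changing their Kummer classes or the class of $t_s(f_i,g_i)$ in $K^\times/n$. The cup products then come from an open subscheme $Y\subset\Gm$. On $H^1(Y_{\Kbar},\mu_n)$ the map $\deg$ is the sum of the residues at the missing points $x$ with $\nu(x)>s$. The residue of $(f)\cup(g)$ at a closed point is the tame symbol, up to a universal sign. So $\rho((f)\cup(g))=t_s(f,g)^{\pm1}$, which proves the first assertion. The second holds because $K^\times$ injects into $\prod_lK^{\times(l)}$.
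\end{proof}

\section{A formula for the logarithm of the toric regulator}\label{sec:formula}

Let $f,g\in K(E)^\times$ have divisors $\sum n_a(a)$ and $\sum n'_b(b)$. Following Bloch, put
\[
 f\diamond g=\sum_{a,b}n_an'_b\,(a/b).
\]

\begin{proposition}\label{explicit}
For $\xi=\sum_i\{f_i,g_i\}\in K_2(E)$ we have
\[
 \log_qR(\xi)=-J\Bigl(\sum_if_i\diamond g_i\Bigr).
\]
\end{proposition}

\begin{proof}
Lift the divisors of $f$ and $g$ to $\Gm$. If $A_s$ meets neither, then
\[
 f=c(s)\,u^{m(s)}\prod_{\nu(a)>s}(1-a/u)^{n_a}\prod_{\nu(a)<s}(1-u/a)^{n_a},
\]
and similarly for $g$ with $c'(s)$ and $m'(s)$. Evaluating $t_s$ on pairs of factors, with Weil reciprocity for the pairs that have no zero outside the circle, gives
\begin{equation}\label{ts}
\begin{split}
 \log_qt_s(f,g)={}&m'(s)\log_qc(s)-m(s)\log_qc'(s)\\
 &-\sum_{\nu(a)>s>\nu(b)}n_an'_b\log(1-a/b)\\
 &+\sum_{\nu(b)>s>\nu(a)}n_an'_b\log(1-b/a).
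\end{split}
\end{equation}
Since $f(qu)=f(u)$, we have $m(s+1)=m(s)$ and $c(s)=q^{m(s)}c(s+1)$. So every line of~\eqref{ts} is a step function of period $1$ with rational break points. Its integral over a period makes sense as a finite sum.

In the second line, an orbit of pairs $(a,b)$ under simultaneous multiplication by $q$ contributes over a set of total length $\nu(a/b)$. The same holds in the third line with $a,b$ exchanged. These two lines therefore integrate to the negative of the two series in~\eqref{J}, evaluated on $f\diamond g$.

When $s$ increases past $\nu(a)$, the point $a$ changes $m$ by $-n_a$ and $\log_qc$ by $n_a\log_qa$. The function $m$ has mean zero, being the derivative of the continuous periodic function $\nu(c(s))+m(s)s$. Applying this to $g$, and letting $a,b$ now run over points of $E$, we find
\[
 m'(s)=\sum_bn'_b\,\bar B_1(s-\nu(b)).
\]
Summation by parts gives
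\[
 \int_0^1m'(s)\log_qc(s)\,ds=-\frac12\sum_{a,b}n_an'_b\,\bar B_2(\nu(a/b))\log_qa .
\]
Subtracting the same expression with $f$ and $g$ exchanged accounts for the first term of~\eqref{J}. Hence
\[
 \int_0^1\log_qt_s(f,g)\,ds=-J(f\diamond g).
\]
By Proposition~\ref{pal}, the sum of the integrands over the pairs $(f_i,g_i)$ is the constant $\log_qR(\xi)$.
\end{proof}

\section{The relation with Coleman power series}\label{sec:coleman}

Put $\zeta_M=e^{2\pi i/M}$, and let $\sigma_b$ be the automorphism $\zeta_M\mapsto\zeta_M^b$. Let
\[
 U_M=(\Q(\zeta_M)\otimes\Qp)^{\times(p)} .
\]
This is a finitely generated $\Zp$-module, and we write it additively. In this section $m$ is prime to $p$ and $\mathcal O_m=\Z[\zeta_m]\otimes\Zp$. We write $\sigma$ for the automorphism that acts as $\sigma_p$ on $\zeta_m$ and fixes all $\zeta_{p^n}$.

We use Coleman's theorem~\cite{Col} in the following form. Let $u_n\in U_{mp^n}$, for $n\ge1$, be compatible under norms. Then there is a unique $g\in\mathcal O_m((X))^{\times(p)}$ with
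\[
 (\sigma^{-n}g)(\zeta_{p^n}-1)=u_n\qquad(n\ge1),
\]
and it satisfies
\begin{equation}\label{coherent}
 \prod_{\zeta^p=1}g(\zeta(1+X)-1)=(\sigma g)((1+X)^p-1).
\end{equation}
At each place above $p$, the order of $g$ at $X=0$ is the normalized valuation of $u_n$. If these orders vanish we call $g$ a \emph{unit series}. In that case, setting $X=0$ in~\eqref{coherent} gives
\begin{equation}\label{bottom}
 N_{mp/m}\,u_1=(1-\sigma^{-1})\,g(0).
\end{equation}
The construction commutes with norms in $m$. It also commutes with $\sigma_b$, which acts on series through the coefficients and by $X\mapsto(1+X)^b-1$.

\begin{definition}
Fix an integer $c$ prime to $p$ and polynomials $Q_\ell\in\Zp[Y]$ for the primes $\ell\nmid c$, with $Q_p=1-Y$. A \emph{toric system} is a family of elements $u_M\in U_M$, for $M$ prime to $c$, such that
\[
 N_{M\ell/M}\,u_{M\ell}=
 \begin{cases}u_M&\text{if }\ell\mid M,\\ Q_\ell(\sigma_\ell^{-1})\,u_M&\text{if }\ell\nmid M.\end{cases}
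\]
We write $g_m$ for the Coleman series of $(u_{mp^n})_{n\ge1}$.
\end{definition}

\begin{assumption}\label{primes}
For each $m$ prime to $cp$ there is an integer $b$ with the following property. For every $k$ there is a prime $\ell\nmid cp$ such that $\ell\equiv1\pmod m$, the order of $p$ modulo $\ell$ is divisible by $p^k$, and $\ord_pQ_\ell(1)\le b$.
\end{assumption}

\begin{theorem}\label{constant}
Let $(u_M)$ be a toric system that satisfies Assumption~\ref{primes}. Then every $g_m$ is a unit series, and $g_m(0)=u_m$ modulo torsion.
\end{theorem}

\begin{proof}
The automorphism $\sigma$ fixes each place of $\Q(\zeta_m)$ above $p$. So the element $N_{mp/m}u_{mp}=(1-\sigma^{-1})u_m$ has valuation zero at all these places, and $g_m$ is a unit series. Put
\[
 \delta_m=g_m(0)-u_m\in U_m .
\]
By~\eqref{bottom} we have $\sigma\delta_m=\delta_m$ for every $m$.

Fix $m$, and let $f$ be the order of $p$ modulo $m$. Given $k\ge\ord_pf$, choose $\ell$ as in Assumption~\ref{primes}. By uniqueness of Coleman series, the norm of $g_{m\ell}$ is $Q_\ell(\sigma_\ell^{-1})g_m$. Evaluation at $X=0$ is Galois equivariant, and $\sigma_\ell$ acts trivially on $U_m$. Hence
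\[
 N_{m\ell/m}\,\delta_{m\ell}=Q_\ell(1)\,\delta_m .
\]
The subgroup $H$ generated by $\sigma^f$ lies in $\Gal(\Q(\zeta_{m\ell})/\Q(\zeta_m))$ and fixes $\delta_{m\ell}$. The norm of $\delta_{m\ell}$ is therefore divisible by $|H|$ in $U_{m\ell}$. More precisely, it is $|H|$ times an element $\epsilon$ fixed by the whole relative Galois group.

We claim that $\epsilon$ lies in $U_m$. The extension is unramified above $p$. So $U_{m\ell}$ is, as a Galois module, the direct sum of the principal units and of the free $\Zp$-module on the places above $p$, with $p$ as the uniformizer at each place. The invariants of these two summands are the corresponding summands of $U_m$.

Finally, $|H|$ is the order of $p^f$ modulo $\ell$, which is divisible by $p^{k-\ord_pf}$. It follows that
\[
 p^b\delta_m\in p^{k-\ord_pf}\,U_m\qquad\text{for all large }k .
\]
As $U_m$ is finitely generated, $p^b\delta_m=0$.
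\end{proof}

Let now $E/\Q$ have conductor $N$ and split multiplicative reduction at $p$. Write $L(E,s)=\prod_\ell P_\ell(\ell^{-s})^{-1}$. Then $P_p=1-Y$, and $P_\ell(1)=\#E(\mathbb F_\ell)$ for $\ell\nmid N$.

\begin{lemma}\label{cheb}
Assumption~\ref{primes} holds if $Q_\ell=P_\ell$ for all but finitely many $\ell$.
\end{lemma}

\begin{proof}
Let $G$ be the absolute Galois group of $\Q(\mu_{mp^\infty})$. The curve $E$ has no complex multiplication, so the image of $G$ in $\mathrm{SL}(T_pE)$ is open~\cite{Ser}. Hence the elements $\tau\in G$ with $\det(1-\tau\mid T_pE)=0$ form a set of measure zero.

The Kummer homomorphism $G\to\Zp(1)$ attached to $p$ is not zero, because the real field $\Q(p^{1/p^2})$ is not normal and so is not abelian. Its kernel also has measure zero.

Choose $\tau$ outside both sets. Let $b=\ord_p\det(1-\tau\mid T_pE)$, and choose $j$ such that $\tau$ moves $p^{1/p^j}$. For $r>b+j$, Chebotarev's theorem gives infinitely many primes $\ell$ whose Frobenius in $\Q(\mu_{mp^r},E[p^r],p^{1/p^j})$ is $\tau$. For these, $\ell\equiv1\pmod{mp^r}$ and $\ord_pP_\ell(1)=b$. Moreover $p$ is not a $p^j$-th power modulo $\ell$, so its order is divisible by $p^{r-j+1}$.
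\end{proof}

\section{The relation with the $p$-adic $L$-function}\label{sec:L}

Fix embeddings of $\bar\Q$ into $\mathbb C$ and $\bar\Q_p$. Let $\gamma^\pm$ generate the eigenspaces of complex conjugation on $H_1(E(\mathbb C),\Z)$, and put $\Omega^\pm=\int_{\gamma^\pm}\omega_E$. The real regulators are
\[
 r^\pm\Bigl(\sum_i\{f_i,g_i\}\Bigr)=\frac1{2\pi}\sum_i\int_{\gamma^\pm}\log|f_i|\,d\arg g_i-\log|g_i|\,d\arg f_i .
\]

Let $f_E$ be the newform of $E$, and define rational numbers $[x]^\pm$ by
\[
 2\pi i\int_{i\infty}^xf_E(w)\,dw=[x]^+\Omega^++[x]^-\Omega^- .
\]
Since $a_p=1$, the rule $\mu^\pm(a\bmod mp^n)=[a/mp^n]^\pm$ defines bounded measures on $(\Z/m)^\times\times\Zp^\times$~\cite{MTT}. For a primitive character $\phi$ modulo $mp^n$, with $n\ge1$ and $\phi(-1)=\varepsilon$, we have
\begin{equation}\label{interp}
 \int\phi\,d\mu^\varepsilon=\tau(\phi)\,L(E,\bar\phi,1)/\Omega^\varepsilon ,
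\end{equation}
where $\tau(\phi)$ is the Gauss sum. For a primitive character $\psi$ modulo $m$ put
\[
 L_p(E,\bar\psi,0)=\int\psi(x)\,x_p^{-1}\,d\mu^\varepsilon(x),\qquad\varepsilon=-\psi(-1),
\]
where $x_p$ is the component of $x$ in $\Zp^\times$.

We now state what we need from Kato~\cite{Kat}. Let $a$ be an integer, and let $A>1$ be prime to $N$. The path from $a/A$ to $i\infty$ defines a class in $H^1(Y_1(N)(\mathbb C),\Z)$. Let $\delta\in H^1(E(\mathbb C),\Q)$ be its image under the Manin--Drinfeld projection and a fixed modular parametrization. Put $\lambda^\pm=\langle\delta,\gamma^\pm\rangle$. Let $Q_\ell=P_\ell$ for $\ell\nmid A$ and $Q_\ell=1$ for $\ell\mid A$. We write $L_{(M)}$ for an $L$-function with the Euler factors at primes dividing $M$ removed.

\begin{theorem}[Kato]\label{kato}
There are elements $\xi_M\in K_2(E_{\Q(\zeta_M)})\otimes\Q$, for $M\ge1$, with the following properties.
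\begin{enumerate}
\item For every character $\phi$ modulo $M$, with $\varepsilon=-\phi(-1)$,
\[
 \sum_b\phi(b)\,r^\varepsilon(\sigma_b\xi_M)=\kappa\,\lambda^\varepsilon L'_{(MA)}(E,\phi,0),
\]
where $\kappa\in\Q^\times$ is an absolute constant.
\item Let $c>1$ with $c\equiv1\pmod{6AN}$. There are an integer $B\ge1$ and classes $\mathbf c_M\in H^1(\Q(\zeta_M),T_pE(1))$, for $M$ prime to $c$, whose images in rational cohomology are $B(c^2-\sigma_c)^2\reg_p(\xi_M)$. The corestriction of $\mathbf c_{M\ell}$ is $\mathbf c_M$ if $\ell\mid M$, and $Q_\ell(\sigma_\ell^{-1})\mathbf c_M$ otherwise.
\item Let $\mathbf c'_{mp^n}\in H^1(\Q(\zeta_{mp^n}),T_pE)$, for $n\ge1$, be the twist of the sequence $(\mathbf c_{mp^n})_n$ by $(\zeta_{p^n})_n^{\otimes-1}$. Then
\[
 \exp^*(\mathbf c'_{mp^n})=\pm B(c^2-c\sigma_c)^2x_{mp^n}\cdot\omega_E .
\]
Here $x_M\in\Q(\zeta_M)$ satisfies, for every $\phi$ modulo $M$ with $\phi(-1)=\varepsilon$,
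\[
 \sum_b\phi(b)\,\sigma_bx_M=\lambda^\varepsilon L_{(MA)}(E,\phi,1)/\Omega^\varepsilon .
\]
\end{enumerate}
\end{theorem}

These are the zeta elements of~\cite[\S5]{Kat} attached to the symbol $a(A)$, with $S$ the set of primes dividing $MA$, projected to $E$. For this type of element $S$ need not contain the primes dividing $N$, and this is essential for us. The $L$-values are given by~\cite[Theorem 6.6]{Kat}, and (3) is the reciprocity law~\cite[Theorem 9.7]{Kat}. The classes in (2) are the Chern classes of Kato's integral elements with $d=c$. Their norm relations come from~\cite[Propositions 2.3 and 2.4]{Kat}, and $B$ clears the denominator of the projection to $T_pE$.

\begin{lemma}\label{choice}
Given $m$ and a sign $\varepsilon$, we can choose $a$ and $A>1$, with $A$ prime to $mN$, such that $\lambda^\varepsilon\ne0$.
\end{lemma}

\begin{proof}
The paths from $0$ to $h(0)$, for $h\in\Gamma_1(mN)$, give a homomorphism onto a lattice in $H_1(E(\mathbb C),\Q)$. So the value of $\lambda^\varepsilon$ for the cusp $h(0)$ is unbounded as $h$ varies. The denominator of $h(0)$ is prime to $mN$, and all integral cusps give the same value.
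\end{proof}

\begin{theorem}\label{twisted}
Let $\psi$ be a primitive character modulo $m$, with $m$ prime to $pA$, and let $\varepsilon=-\psi(-1)$. Put $\Lambda=\lambda^\varepsilon\prod_{\ell\mid A}P_\ell(\bar\psi(\ell))$. Then every $R(\sigma_b\xi_m)$ has valuation zero, and
\begin{align*}
 \sum_b\bar\psi(b)\,r^\varepsilon(\sigma_b\xi_m)&=\kappa\,\Lambda\,L'(E,\bar\psi,0),\\
 \Bigl(1-\frac{\psi(p)}p\Bigr)\frac{\tau(\psi)}m\sum_b\bar\psi(b)\log R(\sigma_b\xi_m)&=\pm\,\Omega_p\,\Lambda\,L_p(E,\bar\psi,0).
\end{align*}
\end{theorem}

Here $L(E,\bar\psi,s)$ denotes the Dirichlet series $\sum a_n\bar\psi(n)n^{-s}$.

\begin{proof}
The first formula is Theorem~\ref{kato}(1), since $L(E,\bar\psi,0)=0$.

Choose $c>1$ with $c\equiv1\pmod{6mAN}$, and put $u_M=\varpi(\mathbf c_M)\in U_M$. By Theorem~\ref{kato}(2) this is a toric system, and by Lemma~\ref{cheb} it satisfies Assumption~\ref{primes}. Let $g=g_m$. Theorem~\ref{constant} and Proposition~\ref{pal} give
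\begin{equation}\label{gzero}
 g(0)=B(c^2-1)^2\,R(\xi_m)\qquad\text{in }U_m\otimes\Q,
\end{equation}
where $R$ is taken at all places above $p$. This proves the assertion on valuations.

The series
\[
 \mathcal L(X)=\log g(X)-\frac1p\log(\sigma g)((1+X)^p-1)
\]
lies in $\mathcal O_m[[X]]$, and $\sum_{\zeta^p=1}\mathcal L(\zeta(1+X)-1)=0$ by~\eqref{coherent}. Hence $\mathcal L=\int(1+X)^x\,d\rho(x)$ for an $\mathcal O_m$-valued measure $\rho$ on $\Zp^\times$. Let $\rho_\psi$ be its image under the map $e_\psi\colon\mathcal O_m\to\bar\Q_p$ given by $y\mapsto\sum_b\bar\psi(b)\sigma_by$. As $e_\psi\sigma=\psi(p)e_\psi$, the total mass is
\begin{equation}\label{mass}
 \int d\rho_\psi=\Bigl(1-\frac{\psi(p)}p\Bigr)e_\psi\log g(0).
\end{equation}

We next identify $\rho_\psi$. Put $\partial=(1+X)\,d/dX$. The explicit reciprocity law for the multiplicative group~\cite[Chapter II, \S2.1]{KatL} says that
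\[
 \exp^*(\varpi\,\mathbf c'_{mp^n})=\pm p^{-n}(\sigma^{-n}\partial\log g)(\zeta_{p^n}-1).
\]
The map $\varpi$ is dual to the inclusion $\Zp(1)\to T_pE$ given by Tate's uniformization. On de Rham modules it therefore sends $du/u$ to $\pm1$, and $\omega_E$ to $\pm\Omega_p$. Comparing with Theorem~\ref{kato}(3), we obtain
\begin{equation}\label{recip}
 (\sigma^{-n}\partial\log g)(\zeta_{p^n}-1)=\pm\,p^n\,\Omega_pB(c^2-c\sigma_c)^2x_{mp^n}.
\end{equation}

Let $\chi$ be an odd primitive character modulo $p^n$, so that $(\psi\chi)(-1)=\varepsilon$. The value at $\zeta_{p^n}^j-1$ of the derivative of the second term of $\mathcal L$ depends only on $j$ modulo $p^{n-1}$. Thus
\[
 \tau(\bar\chi)\int\chi(x)\,x\,d\rho=\sum_j\bar\chi(j)\,(\partial\log g)(\zeta_{p^n}^j-1).
\]
Apply $e_\psi$ and use~\eqref{recip}. The right hand side becomes
\[
 \pm\,\psi(p)^np^n\,\Omega_pB\,(c^2-c\chi(c))^2\,\lambda^\varepsilon L_{(A)}(E,\bar\psi\bar\chi,1)/\Omega^\varepsilon .
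\]
We have $\tau(\chi)\tau(\bar\chi)=-p^n$ and $\tau(\psi\chi)=\psi(p)^n\chi(m)\tau(\psi)\tau(\chi)$. Together with~\eqref{interp} this gives
\begin{multline}\label{measures}
 \chi(m)\,\tau(\psi)\int\chi(x)\,x\,d\rho_\psi\\
 =\pm\,\Omega_pB\,(c^2-c\chi(c))^2\,\lambda^\varepsilon\prod_{\ell\mid A}P_\ell\Bigl(\frac{\bar\psi(\ell)}{\ell\,\chi(\ell)}\Bigr)\int\psi\chi\,d\mu^\varepsilon .
\end{multline}
The sign does not depend on $\chi$.

Each side of~\eqref{measures} is the integral of $\chi$ against a bounded measure on $\Zp^\times$ that does not depend on $\chi$. The two measures agree on all odd locally constant functions, and hence on all odd continuous functions. So~\eqref{measures} holds for $\chi(x)=x^{-1}$, where it reads
\[
 \frac{\tau(\psi)}m\int d\rho_\psi=\pm\,\Omega_pB(c^2-1)^2\,\Lambda\,L_p(E,\bar\psi,0).
\]
Substituting~\eqref{mass} and~\eqref{gzero} completes the proof.
\end{proof}

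\begin{proof}[Proof of Theorems A and B]
Take $m=1$, and choose $a,A$ with $\lambda^-\ne0$ by Lemma~\ref{choice}. Then $\Lambda=\lambda^-\prod_{\ell\mid A}\#E(\mathbb F_\ell)$ is a non-zero rational number. The element $z=\xi_1/\Lambda$ does not depend on $p$, and Theorem A is Theorem~\ref{twisted} for the trivial character.

Write $z=\sum_ie_i\{f_i,g_i\}$ with $e_i\in\Q$, and put $\mathfrak d=\sum_ie_i\,f_i\diamond g_i$. By Bloch's formula~\cite{Blo}, the elliptic dilogarithm of $\mathfrak d$ is a non-zero rational multiple of $\pi r^-(z)$. Since $R(z)$ has valuation zero, $\log R(z)=\log_qR(z)$. By Proposition~\ref{explicit} this equals $-J(\mathfrak d)$.
\end{proof}

\begin{remark}
If $\psi(p)\ne1$, the $\psi$-part of~\eqref{gzero} follows at once from~\eqref{bottom}, and the proof reduces to the usual descent from the cyclotomic tower. Theorem~\ref{constant} is needed for the characters with $\psi(p)=1$, which include the trivial one. The vanishing of the valuations agrees with the integrality of Beilinson's elements proved by Schappacher and Scholl~\cite{SS}.
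\end{remark}

\section{The valuation of the toric regulator}\label{sec:val}

Keep $m=1$ and the choices made in the proof of Theorem A. Put $C=B(c^2-1)^2\Lambda$, so that $\mathbf c_1=C\reg_p(z)$ in rational cohomology. Write $\Zp^\times=\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma$ topologically generated by $\gamma$. Let
\[
 \mathbf H=\Bigl(\varprojlim_nH^1\bigl(\Z[\zeta_{p^n},1/AN],T_pE(1)\bigr)\otimes\Q\Bigr)^{\Delta}.
\]
Since $H^0(\Q,V_pE(1))=0$, there is an exact sequence
\[
 0\to\mathbf H\xrightarrow{\ \sigma_\gamma-1\ }\mathbf H\xrightarrow{\ \mathrm{cor}\ }H^1(\Z[1/AN],V_pE(1)).
\]

Let $\mathbf c\in\mathbf H$ be the average of $(\mathbf c_{p^n})_n$ over $\Delta$. Then $\mathrm{cor}(\mathbf c)=P_p(1)\mathbf c_1=0$. So $\mathbf c=(\sigma_\gamma-1)\mathbf y$ for a unique $\mathbf y\in\mathbf H$.

\begin{definition}
The \emph{derivative} of Kato's system is
\[
 z'=C^{-1}\log(\gamma)\,\mathrm{cor}(\mathbf y).
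\]
Its toric regulator completed at $p$ is $\varpi(z')\in\Qp^{\times(p)}\otimes\Q$.
\end{definition}

\begin{proof}[Proof of Theorem C]
We work with Coleman series tensored with $\Q$. Let $h=X^eh_0$ be the series of $\varpi(\mathbf y)$, where $e\in\Qp$ and $h_0$ is a unit series. Up to a sign, which is torsion, $X$ satisfies~\eqref{coherent}. Hence so does $h_0$, and by~\eqref{bottom} the norm of $h_0(\zeta_p-1)$ to $\Qp$ is trivial. The norm of $\zeta_p-1$ is $p$ up to sign. Therefore
\[
 \varpi(\mathrm{cor}(\mathbf y))=p^e .
\]

The series of $\varpi(\mathbf c)$ is
\[
 \frac{h((1+X)^\gamma-1)}{h(X)}=\Bigl(\frac{(1+X)^\gamma-1}X\Bigr)^e\,\frac{h_0((1+X)^\gamma-1)}{h_0(X)},
\]
and its constant term is $\gamma^e$. Averaging over $\Delta$ does not change the constant term of a unit series. So by~\eqref{gzero} this constant term is also $R(z)^C$. It follows that $e\log\gamma=C\log R(z)$, and hence $\varpi(z')=p^{\log R(z)}$. The formula for the valuation follows from Theorem A.
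\end{proof}

\begin{remark}
Following Bloch and Grayson~\cite{BG}, one expects each prime of split multiplicative reduction to add one to the rank of $K_2(E)$. If $L_p(E,0)\ne0$, Theorems A and C show that $\varpi\reg_p(z)$ and $\varpi(z')$ form a basis of $\Qp^{\times(p)}\otimes\Q$. The derivative then supplies the expected extra class in Galois cohomology. We do not prove that $z'$ comes from $K_2(E)\otimes\Qp$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asa} M. Asakura, \emph{Surjectivity of $p$-adic regulators on $K_2$ of Tate curves}, Invent. Math. 165 (2006).

\bibitem{Bei} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985).

\bibitem{BD98} M. Bertolini and H. Darmon, \emph{Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization}, Invent. Math. 131 (1998).

\bibitem{BD14} M. Bertolini and H. Darmon, \emph{Kato's Euler system and rational points on elliptic curves I: a $p$-adic Beilinson formula}, Israel J. Math. 199 (2014).

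\bibitem{BR} A. Besser and W. Raskind, \emph{Toric regulators}, arXiv preprint, 2019.

\bibitem{Blo} S. Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem{BG} S. Bloch and D. Grayson, \emph{$K_2$ and $L$-functions of elliptic curves: computer calculations}, Contemp. Math. 55 (1986).

\bibitem{Bru} F. Brunault, \emph{R\'egulateurs $p$-adiques explicites pour le $K_2$ des courbes elliptiques}, Publ. Math. Besan\c{c}on (2010).

\bibitem{Col} R. Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979).

\bibitem{CdS} R. Coleman and E. de Shalit, \emph{$p$-adic regulators on curves and special values of $p$-adic $L$-functions}, Invent. Math. 93 (1988).

\bibitem{FK} T. Fukaya and K. Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. 64 (2024).

\bibitem{GL} A. Goncharov and A. Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. 132 (1998).

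\bibitem{KatL} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$}, Lecture Notes in Math. 1553, Springer, 1993.

\bibitem{Kat} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem{KY} S. Kondo and S. Yasuda, \emph{Zeta elements in the $K$-theory of Drinfeld modular varieties}, Math. Ann. 354 (2012).

\bibitem{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).

\bibitem{Pal} A. P\'al, \emph{A rigid analytical regulator for the $K_2$ of Mumford curves}, Publ. Res. Inst. Math. Sci. 46 (2010).

\bibitem{Pal2} A. P\'al, \emph{The rigid analytical regulator and $K_2$ of Drinfeld modular curves}, Publ. Res. Inst. Math. Sci. 46 (2010).

\bibitem{PR} B. Perrin-Riou, \emph{Fonctions $L$ $p$-adiques des repr\'esentations $p$-adiques}, Ast\'erisque 229 (1995).

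\bibitem{Rub} K. Rubin, \emph{Euler systems}, Ann. of Math. Studies 147, Princeton Univ. Press, 2000.

\bibitem{SS} N. Schappacher and A. Scholl, \emph{Beilinson's theorem on modular curves}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988.

\bibitem{Ser} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Sha} R. Sharifi, \emph{An extension of the Fukaya--Kato method}, arXiv preprint.

\bibitem{Sol} D. Solomon, \emph{On a construction of $p$-units in abelian fields}, Invent. Math. 109 (1992).

\end{thebibliography}
\end{document}
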